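# Zigzag persistence of graphs from a single cycle basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Hou proved that the zigzag barcodes of a graph undergoing insertions and deletions can be computed in near-linear time. We give a short proof with bounds at least as good. For any two orders on the edges of a graph, a greedy scan finds a cycle basis compatible with both. For a suitable auxiliary graph, this basis is already an interval decomposition of the zigzag module. All types of bars in dimension zero come from one formula, and the algorithm needs no dynamic-tree or connectivity data structure. We also give a direct proof of the extension to codimension one.

## 1. Introduction

A *zigzag filtration* is a sequence $\emptyset=K_0,K_1,\dots,K_m$ of subcomplexes of a complex $K$, in which step $t$ turns $K_{t-1}$ into $K_t$ by inserting or deleting one simplex. We also allow steps that do nothing. For graphs we write $G_t$, and we allow loops and parallel edges.

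Homology over $\mathbb F_2$ gives a *zigzag module*: vector spaces $V_t=H_q(K_t)$, with an arrow induced by inclusion between each two consecutive spaces. An *interval decomposition* is a family of intervals $I_z$ together with a basis $\{z_t:t\in I_z\}$ of each $V_t$, such that every arrow $V_s\to V_t$ sends $z_s$ to $z_t$ if $t\in I_z$, and to $0$ otherwise. The multiset of nonempty intervals does not depend on the decomposition [3]. It is the *barcode*, and its members are *bars*. We write $[a,b)=\{a,\dots,b-1\}$, which is empty if $a\ge b$.

**Theorem 1.** *Let $K$ have $n$ simplices. Given a zigzag filtration of $K$ of length $m$, one can deterministically compute:*

* *(a) the $H_1$ barcode in time $O(m\log n)$, if $K$ is a graph;*
* *(b) the $H_0$ barcode in time $O(m\log m)$;*
* *(c) the $H_{p-1}$ barcode in time $O(m\log m+n\log n)$, if $K$ is a geometric simplicial complex in $\mathbb R^p$.*

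In (c), the dimension $p\ge2$ is fixed and, as usual, arithmetic on coordinates has unit cost.

### Previous results

Dey and Hou [6] proved (a), (b) and (c) with the respective bounds
$$O(m\log^4 n),\qquad O(m\log^2n+m\log m),\qquad O(m\log^2n+m\log m+n\log n).$$
Theorem 1 implies all three. Their proof uses different algorithms in dimensions zero and one, each justified by invariants and representatives. It relies on fully dynamic connectivity, mergeable trees and fully dynamic minimum spanning forests.

The simplest and fastest later approach that I know is that of Dey, Hou and Parsa [9, Theorem 15], which computes both graph barcodes in time $O(m\log m)$. It proceeds in three stages:

1. Move all insertions before all deletions. This is justified in [7] by repeated use of the Diamond Principle of Carlsson and de Silva [3].
2. Compute the different types of bars of the rearranged filtration separately. The one-dimensional bars use the edge-exchange rule of Yan et al. [13], implemented with link-cut trees [12].
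3. Translate the bars back, type by type. Some change dimension.

### What is new

The contribution is the proof. Its main step, in Section 4, writes $H_0(G_t)$ as a quotient of two subspaces of one fixed cycle space, and observes that one basis is compatible with all these subspaces at once. No rearrangement of the filtration, Diamond Principle, classification of bars or translation is needed. Apart from uniqueness of the barcode, the only theorem quoted is the Mayer–Vietoris sequence for a union of two graphs. Section 5 proves (c) without identifying the voids of $K$ or splitting $K$ into pieces, both of which [6] does.

Several ingredients are known:

* That two flags of subspaces have a common compatible basis is classical.
* The scan in Section 2 is the standard update rule for minimum spanning forests, which [13] applied to persistence.
* Its recursive implementation follows Eppstein's offline approach [10] and uses the compressed path trees of [1].
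* Treating a reinserted simplex as a new one appears in [7].
* Coning, and the use of Mayer–Vietoris to relate past and future, come from extended and levelset persistence [5, 4].

We prove everything we need from these ideas.

## 2. One cycle basis for two orders

Let $X$ be a graph. A *cycle* is a set of edges with even degree at every vertex. For a set $S$ of edges, let $Z(S)$ be the $\mathbb F_2$-space of cycles contained in $S$. This is the first homology of the subgraph $S$.

Suppose the edges of $X$ carry two linear orders.

> **The scan.** Start with the edgeless forest $F$ on the vertices of $X$. Add the edges to $F$ one at a time, in the first order. Whenever the new edge $e$ closes a cycle $z$, *evict* from $F$ the edge $f$ of $z$ that is last in the second order (possibly $f=e$). Call $(e,f)$ the *pair* of $z$.

Thus $e$ and $f$ are the last edges of $z$ in the two orders. Let $\mathcal B$ be the set of cycles closed during the scan. Call an edge set $S$ *good* if $Z(S)$ is spanned by the members of $\mathcal B$ contained in $S$.

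**Lemma 2.** *$\mathcal B$ is a basis of $Z(X)$. Every prefix of either order is good, and so is the intersection of two good sets.*

*Proof.* Each edge is added once and evicted at most once. So, in either order, the members of $\mathcal B$ have distinct last edges. In a nonempty sum of members of $\mathcal B$, the latest of these last edges therefore does not cancel. Hence $\mathcal B$ is independent, and if such a sum lies in a prefix, then so does every summand.

Evicting an edge of a cycle does not change connected components, so the final $F$ is a spanning forest of $X$. Thus $|\mathcal B|=|E(X)|-|E(F)|=\dim Z(X)$. So $\mathcal B$ is a basis, and prefixes are good.

Finally, $Z(S\cap S')=Z(S)\cap Z(S')$, and the spans of two subsets of a basis intersect in the span of their common members. ∎

Our algorithms need only the pairs, not the cycles.

**Lemma 3.** *If $X$ has $M$ edges and at most $N$ vertices, $N\ge2$, then all pairs can be computed in time $O((M+N)\log N)$.*

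*Proof.* We describe a recursive procedure. It takes a forest $F$ and the next $k$ edges $e_1,\dots,e_k$, and reports which edge, if any, each $e_i$ evicts.

*Shrink.* Mark the endpoints of $e_1,\dots,e_k$. While $F$ has an unmarked vertex $v$ of degree at most two, remove $v$ and its edges. If $v$ had two edges, join its two neighbours by one edge. This edge inherits the name and rank of whichever of the two is later in the second order.

Such an operation does not change the answer. Indeed, $v$ receives no new edges. If it has one edge, that edge lies on no cycle. If it has two, every cycle contains both or neither, so the earlier one is never evicted, and evicting the later one destroys all cycles through $v$. At every step, therefore, the two scans close corresponding cycles and evict edges of the same name.

With doubly linked adjacency lists and a queue of removable vertices, shrinking takes time $O(|V(F)|)$. The result is a forest with at most $2k$ marked vertices and some number $u$ of unmarked ones, each of degree at least three. Summing degrees gives $3u<2(u+2k)$, so this forest has fewer than $6k$ vertices.

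*Recurse.* If $k=1$, answer by inspection. Otherwise, call the procedure on a copy of the shrunken forest and the first half of the edges. Update the shrunken forest by adding that half and removing the edges reported as evicted. Then call the procedure on the result and the second half.

Each call does $O(|V(F)|+k)$ work of its own and passes on forests of size $O(k)$. The total time is therefore $O(|V(F)|+k\log 2k)$. To run the whole scan, process the edges in $\lceil M/N\rceil$ consecutive blocks of at most $N$ edges. For each block, call the procedure on a copy of the current forest and then update that forest. Each block costs $O(N\log N)$. ∎

Link-cut trees [12], or the recent structure of Bicsi and Budău [2], could be used in place of Lemma 3.

## 3. Dimension one

We first make two normalizations, which also apply in Section 4.

* Assume $G_m=\emptyset$. To arrange this, append at most $m$ deletions, and afterwards intersect the bars with the original range of indices.
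* Treat each insertion of an edge as creating a new edge. An edge $e$ then has one insertion time $i(e)$ and one deletion time $d(e)$, and it lies in $G_t$ exactly when $i(e)\le t<d(e)$.

Keeping track of the current copy of each simplex costs $O(\log\min(m,n))$ per step with a search tree.

**Proof of Theorem 1(a).** Let $X$ consist of all these edges, on the at most $\min(m,n)$ original vertices that occur in the filtration. Take the first order to be increasing insertion time, and the second to be decreasing deletion time.

The edge set of $G_t$ is the intersection of the prefixes $\{e:i(e)\le t\}$ and $\{e:d(e)>t\}$. By Lemma 2, the members of $\mathcal B$ contained in $G_t$ form a basis of $H_1(G_t)$. A member with pair $(e,f)$ is contained in $G_t$ exactly when $i(e)\le t<d(f)$.

The arrows of the module are inclusions of subspaces of $Z(X)$, so this is an interval decomposition. The bars are the nonempty intervals $[i(e),d(f))$. Lemma 3 finds them in time $O(m\log n)$. ∎

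## 4. Dimension zero

Since $H_0$ depends only on the 1-skeleton, we may assume that we have a filtration of graphs. Now treat each insertion of a vertex, too, as creating a new vertex. An edge is attached to the copies of its endpoints that are present during its lifetime.

Let $X$ consist of all these vertices and edges, one further vertex $*$, and **two** parallel edges $v^-,v^+$ from $*$ to each other vertex $v$. Label the steps of the filtration by edges of $X$:

* the insertion and the deletion of an edge $e$ are both labelled $e$;
* the insertion of a vertex $v$ is labelled $v^-$, and its deletion is labelled $v^+$.

Let $L$ be the list of insertion labels in chronological order. Let $R$ be the list of deletion labels in reverse chronological order. Every entry in these lists carries the time of its step.

Run the scan on $X$, with the first order given by first occurrence in the concatenation $LR$, and the second by first occurrence in $RL$. For $z\in\mathcal B$ with pair $(e,f)$, define
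$$a(z)=\text{time of the first occurrence of } e \text{ in } LR,$$
$$b(z)=\text{time of the first occurrence of } f \text{ in } RL.$$
In other words, $a(z)$ is the time of the last entry in the shortest prefix of $LR$ that contains $z$. The same holds for $b(z)$ and $RL$.

**Proposition 4.** *The $H_0$ barcode consists of the nonempty intervals $[b(z),a(z))$, for $z\in\mathcal B$.*

*Proof.* Let $L_t$ be the prefix of $L$ with times at most $t$, and let $R_t$ be the prefix of $R$ with times greater than $t$. Regard them also as subgraphs of $X$ containing $*$. Then $L_t$ consists of everything inserted by time $t$, with each vertex $v$ joined to $*$ by $v^-$. Likewise $R_t$ consists of everything deleted after time $t$, with each vertex $v$ joined to $*$ by $v^+$. Both graphs are connected, and
$$L_t\cap R_t=G_t\sqcup\{*\}.$$
The reduced Mayer–Vietoris sequence [11, §2.2] therefore gives the exact sequence
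$$Z(L_t)\oplus Z(R_t)\longrightarrow Z(L_t\cup R_t)\longrightarrow \widetilde H_0(G_t\sqcup\{*\})\longrightarrow0 .$$
Since $\widetilde H_0(G_t\sqcup\{*\})=H_0(G_t)$, we obtain
$$H_0(G_t)\;\cong\;\frac{Z(L_t\cup R_t)}{Z(L_t)+Z(R_t)}.\tag{1}$$
Explicitly, a cycle $x+y$ with $x\subseteq L_t$ and $y\subseteq R_t$ corresponds to the class of $\partial x$ with $*$ omitted. For each inclusion $G_s\subseteq G_t$ between consecutive graphs, we have $L_s\subseteq L_t$ and $R_s\subseteq R_t$. So under (1), every arrow sends the class of a cycle to the class of the same cycle.

The sets $L_t$ and $L\cup R_t$ are prefixes of the first order. The sets $R_t$ and $R\cup L_t$ are prefixes of the second. Moreover,
$$L_t\cup R_t=(L\cup R_t)\cap(R\cup L_t).\tag{2}$$
This holds because an edge in both $L$ and $R$ is an edge of the filtration, and every such edge is inserted by time $t$ or deleted after time $t$.

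By Lemma 2, all three cycle spaces in (1) are spanned by the members of $\mathcal B$ that they contain. So the quotient has as a basis the classes of those $z\in\mathcal B$ with
$$z\subseteq L_t\cup R_t,\qquad z\not\subseteq L_t,\qquad z\not\subseteq R_t,\tag{3}$$
and every other member of $\mathcal B$ in the numerator has class zero.

It remains to find the times $t$ at which (3) holds. Each of the two lists splits into three consecutive blocks:
$$LR=\ L_t\ \big|\ \text{all entries with time}>t\ \big|\ \text{deletions with time}\le t,$$
$$RL=\ R_t\ \big|\ \text{all entries with time}\le t\ \big|\ \text{insertions with time}>t.$$
Asking whether the shortest prefix containing $z$ ends in the middle block gives
$$a(z)>t\iff z\subseteq L\cup R_t\ \text{ and }\ z\not\subseteq L_t,$$
$$b(z)\le t\iff z\subseteq R\cup L_t\ \text{ and }\ z\not\subseteq R_t.$$
By (2), condition (3) says exactly that $b(z)\le t<a(z)$. So the classes of the members of $\mathcal B$ form an interval decomposition with the stated intervals. ∎

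The graph $X$ has $O(m)$ vertices and edges, so Lemma 3 finds all pairs in time $O(m\log m)$. **This proves Theorem 1(b)** and completes the proof for graphs.

**Example.** In steps $1,\dots,8$, insert $u$, insert $v$, insert $e=uv$, delete $e$, insert $e'=uv$, delete $e'$, delete $u$, and delete $v$. Then $L=(u^-,v^-,e,e')$ with times $1,2,3,5$, and $R=(v^+,u^+,e',e)$ with times $8,7,6,4$. The scan produces one bar of each of the four usual types.

| Cycle closed | Pair | Bar | From, to |
|---|---|---|---|
| $u^-,v^-,e$ | $(e,v^-)$ | $[2,3)$ | new vertex, merge |
| $e,e'$ | $(e',e)$ | $[4,5)$ | split, merge |
| $u^-,e',v^+$ | $(v^+,u^-)$ | $[1,8)$ | new vertex, vertex deletion |
| $u^+,e',v^+$ | $(u^+,e')$ | $[6,7)$ | split, vertex deletion |

## 5. Codimension one

As in [6], we reduce (c) to (b) through a dual graph. We build this graph by the local gluing used in [8] to reconstruct void boundaries. We will not need its vertices to correspond to voids.

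Call the $(p-1)$-simplices of $K\subset\mathbb R^p$ *walls*. Each wall has two sides. For each $(p-2)$-simplex $\tau$ lying in a wall, project along $\tau$ to a plane. The walls containing $\tau$ become distinct rays, which we sort by angle. Each sector between consecutive rays is bounded by two wall sides, which belong to the same wall if there is only one ray. Glue these two sides together.

Let $D$ be the graph whose vertices are the resulting equivalence classes of sides, and in which each wall is an edge joining the classes of its two sides. It has size $O(n)$ and is built in time $O(n\log n)$ by sorting and graph search. For $g:V(D)\to\mathbb F_2$, let $\delta g$ be the set of walls whose two ends receive different values.

**Lemma 5.**

1. *The $(p-1)$-cycles of $K$ are exactly the sets $\delta g$.*
2. *For each $p$-simplex $\rho$, the inner sides of its walls form one vertex of $D$, which we also call $\rho$. Its indicator function satisfies $\delta 1_\rho=\partial\rho$.*
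3. *Every component of $D$ has a vertex that is not a $p$-simplex.*

*Proof.* 1. A function $g$ gives a value to each sector around $\tau$. In a full turn the value changes an even number of times, so $\delta g$ is a cycle.

Conversely, a cycle $z$ has a mod 2 winding number: a locally constant function $\mathbb R^p\setminus|z|\to\mathbb F_2$ that changes across each wall of $z$. To construct it, choose a point $o$ on no wall's hyperplane. At a generic point, count mod 2 the simplices $\operatorname{conv}(o,\sigma)$, $\sigma\in z$, that contain it. Since $\partial z=0$, each facet $\operatorname{conv}(o,\tau)$ belongs to an even number of these simplices. So along a generic path, the parity changes exactly on crossing a wall of $z$, as required.

Give each side of each wall the winding number just beside it. Glued sides receive the same value, because near the barycentre of $\tau$ their open sector is connected and meets no wall. This defines $g$ with $\delta g=z$.

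2. At each $(p-2)$-face of $\rho$, the simplex $\rho$ fills one sector, bounded by two of its inner sides. So these sides are glued only to one another. Any two of them are glued, since any two walls of $\rho$ share a $(p-2)$-face.

3. Suppose a component consists of $p$-simplices. Then each of their walls has one of them on both sides. This fails at the wall through which a generic ray, started inside one of them, leaves their union for the last time. ∎

**Proof of Theorem 1(c).** Obtain $D_t$ from $D$ by removing the edges and vertices that are simplices of $K_t$. This is a subgraph, because $K_t$ contains the walls of each of its $p$-simplices. In each of the $c$ components of $D$, choose a *root* that is not a $p$-simplex. The roots lie in every $D_t$.

Let $H^0(D_t)$ be the space of functions $V(D_t)\to\mathbb F_2$ that are constant on the components of $D_t$. Let $W_t$ be the subspace of those that vanish at the roots.

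By Lemma 5(1), every $(p-1)$-cycle $z$ of $K$ equals $\delta g_z$ for a unique function $g_z$ vanishing at the roots. We have two equivalences:

* $z$ lies in $K_t$ if and only if $\delta g_z$ contains no edge of $D_t$, that is, $g_z|_{D_t}\in W_t$.
* By Lemma 5(2) and uniqueness, $z$ is a boundary in $K_t$ if and only if $g_z$ is supported on the $p$-simplices of $K_t$, that is, $g_z|_{D_t}=0$.

Every function in $W_t$ extends by zero to $V(D)$. Hence $z\mapsto g_z|_{D_t}$ induces an isomorphism $H_{p-1}(K_t)\cong W_t$, under which the arrows become restrictions of functions.

The module $H^0(D_\bullet)$ is the direct sum of $W_\bullet$ and the constant module $\mathbb F_2^{\,c}$, formed by restricting the functions that are constant on the components of $D$. It is also the linear dual of $H_0(D_\bullet)$, and taking dual bases shows that the two have the same barcode. So the desired barcode is that of $H_0(D_\bullet)$ with $c$ copies of the full bar $[0,m+1)$ removed.

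Each step changes at most one vertex or edge of $D_t$. Prepend $O(n)$ insertions that build $D_0=D$, apply part (b), and restrict the bars to the original indices. The total time is $O((m+n)\log(m+n))=O(m\log m+n\log n)$. ∎

## References

1. D. Anderson, G. E. Blelloch, K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding window model. SPAA 2020. arXiv:2002.05710.
2. L. Bicsi, A. Budău. Incremental minimum spanning trees on a napkin. arXiv:2611.05713, 2026.
3. G. Carlsson, V. de Silva. Zigzag persistence. *Found. Comput. Math.* 10 (2010), 367–405.
4. G. Carlsson, V. de Silva, D. Morozov. Zigzag persistent homology and real-valued functions. SoCG 2009, 247–256.
5. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Extending persistence using Poincaré and Lefschetz duality. *Found. Comput. Math.* 9 (2009), 79–103.
6. T. K. Dey, T. Hou. Computing zigzag persistence on graphs in near-linear time. SoCG 2021. arXiv:2103.07353.
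7. T. K. Dey, T. Hou. Fast computation of zigzag persistence. ESA 2022. arXiv:2204.11080.
8. T. K. Dey, T. Hou, S. Mandal. Computing minimal persistent cycles: polynomial and hard cases. SODA 2020.
9. T. K. Dey, T. Hou, S. Parsa. Revisiting graph persistence for updates and efficiency. WADS 2023. arXiv:2302.12796.
10. D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. *J. Algorithms* 17 (1994), 237–250.
11. A. Hatcher. *Algebraic Topology.* Cambridge University Press, 2002.
12. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983), 362–391.
13. Z. Yan, T. Ma, L. Gao, Z. Tang, C. Chen. Link prediction with persistent homology: an interactive view. ICML 2021. arXiv:2102.10255.
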